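# Sharp degree conditions for k‑linkage in (2k+1)‑connected tournaments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the minimum out-degree which forces a $(2k+1)$-connected tournament to be $k$-linked is $k^2+O(k)$. The best previous bounds were $(k^2+11k)/26$ and $7k^2+36k$. We also show that a linear bound suffices if it is imposed on both in-degrees and out-degrees. Both results hold for semicomplete digraphs.

## 1. Introduction

Paths are directed, disjoint means vertex-disjoint, and connectivity is strong connectivity. A digraph is *semicomplete* if every two vertices are joined by at least one arc. A digraph with at least $2k$ vertices is *$k$-linked* if, for all distinct $x_1,\dots,x_k,y_1,\dots,y_k$, it has disjoint paths from $x_i$ to $y_i$ for $i\in[k]$. We write $\delta^+$ for the minimum out-degree and $\delta^0$ for the minimum of all in- and out-degrees.

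Pokrovskiy [3] conjectured that $2k$-connected tournaments with large $\delta^0$ are $k$-linked. Girão, Popielarz and Snyder [2] proved that $(2k+1)$-connected tournaments with $\delta^+\ge Ck^{31}$ are $k$-linked. Zhou and Yan [5] disproved Pokrovskiy's conjecture, so the connectivity $2k+1$ is optimal.

The best previous degree bounds at this connectivity are also due to Zhou and Yan [6]. They showed that $\delta^+\ge 7k^2+36k$ suffices in semicomplete digraphs, and that $\delta^+\ge(k^2+11k)/26$ does not suffice in tournaments when $k\ge42$. A linear bound was known at higher connectivity: Zhou, Bang-Jensen and Yan [4] showed that $3k$-connected semicomplete digraphs with $\delta^+\ge22k$ are $k$-linked.

We determine the out-degree threshold up to an additive $O(k)$.

**Theorem 1.** *Every $(2k+1)$-connected semicomplete digraph with $\delta^+\ge k^2+33k$ is $k$-linked.*

**Theorem 2.** *For every $k\ge7$ there is a $(2k+1)$-connected tournament with $\delta^+\ge k^2-7k+18$ that is not $k$-linked.*

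Under Pokrovskiy's two-sided degree condition, the threshold drops from quadratic to linear.

**Theorem 3.** *Every $(2k+1)$-connected semicomplete digraph with $\delta^0\ge230k$ is $k$-linked.*

Theorem 3 is best possible apart from the constant 230, which we have not optimised. The connectivity cannot be lowered, by [5]. Moreover, [2] gives $(2.5k-1)$-connected tournaments that are not $k$-linked, for even $k\ge6$.

**Earlier ideas used.** Rerouting along a spare $(k+1)$-st path comes from [2] and was developed in [6]. Lemmas 4 and 5 are versions of the "nearly in-dominating set" lemmas of [4, 5, 6]. Ordering the vertices of a minimal linkage, as in Lemma 6, is in the spirit of Chudnovsky, Scott and Seymour [1]. Our construction borrows the layered paths and the triangular attachment of the $y_i$ from [6]. All lemmas are proved below.

## 2. Tools

The case $k=1$ is trivial, so let $k\ge2$. Let $D$ be a $(2k+1)$-connected semicomplete digraph with *terminals* $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$. Put $D'=D-X-Y$.

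**Lemma 4.** *If $s+s'\le|D'|$, there are disjoint sets $U,U'\subseteq V(D')$ of sizes $s,s'$ with the following property. For every $u\in U$ and every nonempty $C\subseteq V(D')\setminus(U\cup U')$, some $v\in C$ either satisfies $v\to u$, or satisfies $v\to w\to u$ for more than $|C|/2$ vertices $w$ of $D'$. The same holds for $u\in U'$ with all arcs reversed.*

*Proof.* Take a spanning tournament of $D'$. Form $U$ by removing, $s$ times, a vertex of minimum out-degree in the remaining tournament. Then form $U'$ in the same way using in-degrees.

Work in the tournament from which $u\in U$ was removed. We may assume $C\subseteq N^+(u)$. Choose $v\in C$ with at least $(|C|-1)/2$ in-neighbours in $C$. Since $d^+(v)\ge d^+(u)$,
$$|N^+(v)\setminus N^+(u)|\ge|N^+(u)\setminus N^+(v)|\ge 1+(|C|-1)/2.$$
Every $w\in N^+(v)\setminus N^+(u)$ satisfies $v\to w\to u$. The argument for $U'$ is symmetric. ∎

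In each upper-bound proof we choose such sets $U,U'$, a digraph $G$ containing $D'$ as an induced subdigraph, and a set $T\subseteq V(G)\setminus U$. We then fix $k+1$ disjoint $U$–$T$ paths in $G$ **with the fewest vertices in total**, and call them *tracks*.

The first vertex of a track is its *root*, the last is its *tip*, and the others are *inner*. By minimality, inner vertices avoid $U\cup T$. We write $v^+$ and $v^-$ for the successor and predecessor of $v$ on its track, and $v^{++},v^{--},v^{+r}$ for iterates.

**Lemma 5.** *Let $F\subseteq V(D')$ satisfy $|F|<|U|-k-1$ and $\delta^+(D)\ge13k+11+|U\cup U'|+3|F|$. Let $a\in F$ not be among the first two vertices of any track, and let $u$ be a root. Then $D'$ has an $a$–$u$ path with at most three internal vertices, none of which is in $F$ or on a track.*

*Proof.* Suppose a path with $\ell$ vertices starts in $U$ and avoids the tracks. By minimality, its last vertex can dominate only the first $\ell+1$ vertices of each track.

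Choose $u'\in U\setminus F$ off the tracks. If $a\to u'$, put $p=u'$. Otherwise $u'\to a$, so $a$ is off the tracks, and we put $p=a$. In both cases $p$ has at most $3(k+1)$ out-neighbours in $D'$ on tracks.

Let $C$ consist of the out-neighbours of $p$ in $D'$ that are off the tracks and outside $U\cup U'\cup F$. Then $|C|\ge2|F|+8(k+1)$. Take $v\in C$ from Lemma 4. It has at most $4(k+1)$ out-neighbours in $D'$ on tracks. So either $v\to u$, or $v\to w\to u$ for some $w\notin F$ off the tracks. The resulting walk from $a$ through $p$ and $v$ to $u$ contains the required path. ∎

A *predecessor map* is an injective partial map $\pi$ on the vertices such that $\pi(w)\to w$ or $\pi(w)=w$ wherever $\pi$ is defined. To *trace back* from distinct vertices outside the image of $\pi$, iterate $\pi$ until it is undefined. This gives disjoint paths ending at those vertices. Their other vertices lie in the image of $\pi$, and none is a fixed point.

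For $u\in V(G)$ and a track vertex $v$ that is not a tip, write
$$u\rightsquigarrow v\quad\text{if}\quad u\to v^+\text{ in }G\ \text{ or }\ u=v^+.$$
Say that $u$ *reaches* $v$ if $u=v_0\rightsquigarrow\dots\rightsquigarrow v_t=v$ for some $t\ge0$. A track vertex reaches all earlier vertices of its track.

**Lemma 6.** *(a) No vertex $v$ reaches $v^+$.*

*(b) There is a linear order on the track vertices, increasing along each track and with the roots first and the tips last, such that $w\to u$ whenever $u,w\in V(D')$ and $u^+\le w^-$.*

*Proof.* (a) Otherwise take a shortest sequence $v=v_1\rightsquigarrow\dots\rightsquigarrow v_t=v^+$, and put $v_0=v_t$. Modify the map $w\mapsto w^-$ by setting $\pi(v_i^+)=v_{i-1}$ for $1\le i\le t$. This is a predecessor map with the same domain and image, and it fixes $v^+$. Tracing back from the tips gives $k+1$ disjoint $U$–$T$ paths on fewer vertices, a contradiction.

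(b) For inner vertices, write $a\succ b$ if $a^-$ reaches $b$. This relation is transitive, and it is irreflexive by (a). Extend it to a linear order, and add the roots at the bottom and the tips at the top. If $u^+\le w^-$, then both these vertices are inner, and $u\to w$ would give $u^+\succ w^-$. Since $u\ne w$ and $D'$ is semicomplete, $w\to u$. ∎

## 3. Proof of Theorem 1

Take $|U|=5k$, $U'=\{z\}$, $G=D-X$ and $T=Y\cup\{z\}$. Since $G$ is $(k+1)$-connected, tracks exist by Menger's theorem.

We will reroute the tracks to free an out-neighbour of each $x_i$. When $n$ terminals are still waiting, serving one of them costs each other terminal about $2n$ out-neighbours. These costs sum to about $k^2$.

Call a set $K$ of non-tip track vertices *closed* if $u\in K$ and $u\rightsquigarrow v$ imply $v\in K$. A closed set meets each track in an initial segment. Since $G$ is semicomplete,
$$\text{if }K\text{ is closed and }q^-\notin K,\text{ then }q\text{ dominates every vertex of }K.\tag{1}$$
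For an inner vertex $c$, let $K(c)$ be the set of vertices reached from $c^-$. It is closed, and $c\notin K(c)$ by Lemma 6(a).

### 3.1 Choosing vertices to free

In the next two lemmas, $\mathcal N$ is any set of at most $n$ tracks.

**Lemma 7.** *Every nonempty set $A$ of inner vertices contains a vertex $c$ such that $A\setminus K(c)$ has at most three vertices on each track, and at most $5n/2$ in total on $\mathcal N$.*

*Proof.* Call a track $\tau$ *heavy* if it has at least three vertices of $A$. Let $r_\tau,q_\tau,p_\tau$ be the last three, in this order. If no track is heavy, any $c$ works.

Say that a heavy track $\sigma$ *beats* a heavy track $\tau$ if $r_\sigma$ reaches $r_\tau$. This is a preorder. Let $\Sigma$ be the set of heavy tracks that beat every track beating them. Each heavy $\tau$ is beaten by some $\phi(\tau)\in\Sigma$.

Let $\sigma\in\Sigma$, and suppose $A\setminus K(p_\sigma)$ has four vertices on a track $\rho$. Then $r_\rho^-\notin K(p_\sigma)$, so $r_\rho\to q_\sigma$ by (1). Thus $\rho$ beats $\sigma$, and hence $\sigma$ beats $\rho$. This gives $r_\rho\in K(p_\sigma)$, a contradiction. So every $c=p_\sigma$ with $\sigma\in\Sigma$ satisfies the first bound.

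For distinct $\sigma,\sigma'\in\Sigma$, an arc $q_\sigma\to q_{\sigma'}$ gives $r_{\sigma'}\in K(p_\sigma)$. Hence, for any heavy $\tau,\tau'$, possibly equal,
$$r_{\tau'}\in K(p_{\phi(\tau)})\quad\text{or}\quad r_\tau\in K(p_{\phi(\tau')}).$$
By averaging, there is $\sigma\in\Sigma$ with $r_\tau\in K(p_\sigma)$ for at least half of the heavy tracks $\tau\in\mathcal N$. On these tracks, and on tracks that are not heavy, $A\setminus K(p_\sigma)$ has at most two vertices. ∎

We improve $5n/2$ to $2n$ by sometimes choosing two vertices at once.

**Lemma 8.** *Let $(A_j)_{j\in J}$ be sets of inner vertices, not all empty. There are $t\in\{1,2\}$, distinct indices $j_1,\dots,j_t$, and vertices $c_i\in A_{j_i}$, with $c_2\in K(c_1)$ if $t=2$, such that the following holds. For every other $j\in J$, the set $A_j\setminus K(c_t)$ has at most seven vertices on each track, and at most $2tn$ in total on $\mathcal N$.*

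*Proof.* Apply Lemma 7 to $A=\bigcup A_j$, obtaining $c$, and put $E=A\setminus K(c)$. If each $A_j\cap E$ has at most $2n$ vertices on $\mathcal N$, take $t=1$ and $c_1=c$.

Otherwise some $A_{j_1}\cap E$ has more than $2n$ vertices on $\mathcal N$. Three of them, say $r,q,p$ in this order, lie on one track. The closed set $K^*=\bigcup_{a\in A_{j_1}}K(a)$ contains $q$. Also $q^-\notin K(c)$, so $q$ dominates $K(c)$ by (1). Hence $v^-\in K^*$ for each non-root $v\in K(c)$, and so $K(c)\setminus K^*$ has at most one vertex on each track.

We claim that every track $\tau$ satisfies
$$|\tau\cap(A\setminus K^*)|\le1+|\tau\cap(E\setminus A_{j_1})|.$$
If $\tau$ misses $A_{j_1}\cap E$, this follows from the previous paragraph. Otherwise the last vertex of $A_{j_1}$ on $\tau$ lies in $E$. All earlier vertices of $\tau$ lie in $K^*$, and all later vertices of $A$ on $\tau$ lie in $E\setminus A_{j_1}$. This proves the claim.

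So $A\setminus K^*$ has at most four vertices on each track, and at most $n+(5n/2-2n)=3n/2$ on $\mathcal N$.

Put $A'=K^*\cap\bigcup_{j\ne j_1}A_j$. If $A'$ is empty, take $t=1$ and any $c_1\in A_{j_1}$. Otherwise apply Lemma 7 to $A'$ to obtain $c_2$, and choose $c_1\in A_{j_1}$ with $c_2\in K(c_1)$. For $j\ne j_1$ we have $A_j\setminus K(c_2)\subseteq(A\setminus K^*)\cup(A'\setminus K(c_2))$. This gives the bounds $4+3$ and $3n/2+5n/2$. ∎

### 3.2 The starting set

The *initial sources* are the vertices of the track ending at $z$, together with the out-neighbours of $z$ in $G$ that are off the tracks. Let $L_0$ be the set of non-tip track vertices reached from initial sources. It is closed. We claim that
$$\text{at most }3k\text{ inner vertices lie outside }L_0.\tag{2}$$

Let $C$ be the set of inner vertices $v$ with $v^-\notin L_0$. No vertex of $C$ is dominated by $z$. So if $C\neq\emptyset$, Lemma 4 gives $v\in C$ and more than $|C|/2$ vertices $w$ with $z\to w\to v$.

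Since $w\rightsquigarrow v^-$, such a $w$ is neither an initial source nor in $L_0$. It therefore lies on one of the $k$ tracks ending in $Y$. It is the first vertex outside $L_0$ on that track, because either $w$ is a root or $z\rightsquigarrow w^-$. Hence $|C|<2k$. Every inner vertex outside $L_0\cup C$ is also the first vertex outside $L_0$ on one of these $k$ tracks. This proves (2).

### 3.3 The rerouting process

Let $A_i$ be the set of out-neighbours of $x_i$ that are inner vertices and are not second on their track. We maintain:

- a set $J\subseteq[k]$ of *waiting* indices and a closed set $L$;
- distinct *reserved* vertices $a_i\in A_i\setminus L$ for $i\notin J$;
- disjoint paths $Q_1,\dots,Q_k$ in $G$, with $Q_i$ ending at $y_i$.

Each $Q_i$ is either finished or rooted. A *finished* path starts at $a_i$, contains no other reserved vertex, and avoids $L$. A *rooted* path starts at a root, contains no reserved vertex, and satisfies:

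**(I)** If it contains $v\in L$, then it begins with the initial segment of the track of $v$ ending at $v^+$.

Thus a rooted path that meets $L$ meets it in exactly $\tau\cap L$ for one track $\tau$. We say that it *occupies* $\tau$. Initially $J=[k]$, $L=L_0$, and $Q_i$ is the track ending at $y_i$.

Before the first move, the *sources* are the initial sources. Afterwards, they are the vertices of $L$ on unoccupied tracks. We also maintain that every vertex of $L$ is reached from a source.

Each source is the end of a path $R$ that starts at a root and avoids all $Q_i$ and all reserved vertices. Indeed, take an initial segment of its track, or, for an off-track source, the track ending at $z$ followed by that source.

**A move.** Given $j\in J$ and $c\in A_j\cap L$, take a shortest sequence $v_0\rightsquigarrow\dots\rightsquigarrow v_m=c$ starting at a source. Let $R$ be the path just described ending at $v_0$. By minimality of $m$, the vertices $v_1,\dots,v_m\in L$ lie on rooted paths.

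Take the predecessor map $\pi$ of $R$ and the rooted paths. For $1\le i\le m$, change $\pi(v_i^+)$ from $v_i$ to $v_{i-1}$. The result is a predecessor map whose image omits $c$. Replace the rooted paths by the paths traced back from their ends. These start at roots and avoid $c$. Now reserve $a_j=c$, remove $j$ from $J$, and replace $L$ by its subset $K(c)$.

None of $v_0,\dots,v_m$ lies in $K(c)$, since each reaches $c$. So a vertex of $K(c)$ on a new rooted path still has its track successor and, unless it is a root, its track predecessor as its neighbours on that path. Hence (I) is preserved. The track of $c$ is now unoccupied, so $c^-$ is a source, and it reaches all of $K(c)$.

**A round.** While some $j\in J$ has $A_j\cap L\ne\emptyset$, do the following.

1. Apply Lemma 8 to $(A_j\cap L)_{j\in J}$, where $n=|J|$ and $\mathcal N$ is the set of tracks occupied by the $Q_j$ with $j\in J$.
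2. Make the move for $(j_1,c_1)$, and then the move for $(j_2,c_2)$ if $t=2$.
3. For each rooted $Q_i$ with $i\notin J$, check whether $a_i$ dominates a vertex $w\notin L$ of $Q_i$. If so, replace the part of $Q_i$ before $w$ by $a_i$. By (I), the new path is finished.

Write $L$ and $L'$ for the closed sets at the start and end of a round. The round *charges* $i$ if, at its start, $i\notin J$ and $Q_i$ occupies a track meeting $L\setminus L'$.

**Claim.** *Each index is charged at most twice.*

*Proof.* Let $c$ be the next vertex reserved after $a_i$. Then $a_i^-$ reaches $c$, so $a_i^-\notin K(c)$. By (1), $a_i$ dominates $K(c)$. So, from the second round after the one in which $a_i$ was reserved, $a_i$ dominates $L$ at the start of every round.

Suppose such a round charges $i$. Let $v$ be the last vertex of $L$ on the track occupied by $Q_i$, so that $v\notin L'$. The moves of this round only replace predecessors in $L$ by predecessors in $L$. Hence the part of $Q_i$ from $v^+$ onwards is unchanged, and the new predecessor $w$ of $v^+$ lies in $L$. Since $w\rightsquigarrow v$, we have $w\notin L'$. As $a_i\to w$, step 3 finishes $Q_i$, and $i$ is never charged again. ∎

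### 3.4 Counting

Let $j$ be an index still waiting when the process stops. Call a vertex *used* if it is then reserved or lies on some $Q_i$.

Every vertex of $A_j\cap L_0$ left $L$ in some round. Later rounds bring into use only vertices that are still in $L$. So if the vertex is used, its track was either occupied at the start of that round or supplied the path $R$ for one of the round's moves. By Lemma 8, the used vertices of $A_j\cap L_0$ are bounded as follows.

- Tracks occupied by waiting indices contribute at most $\sum_{\rm rounds}2t|J|\le\sum_{n=1}^k2n+k=k^2+2k$. Here we use $4n=2n+2(n-1)+2$ and the fact that at most $k/2$ rounds have $t=2$.
- Tracks occupied by other indices contribute at most $7\cdot2k$, by the Claim.
- Tracks supplying a path $R$ contribute at most $7k$.

We also exclude the at most $3k$ vertices in (2), the $2k$ terminals, the first two vertices of each track, $z$, and the at most one used off-track vertex. The total is at most $k^2+30k+4$. Hence $x_j$ has at least $3k-4\ge k$ unused out-neighbours in $D'$ that are not among the first two vertices of a track. Choose distinct such vertices $a_j$ for all waiting $j$.

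Finally, for each rooted $Q_i$ in turn, join $a_i$ to the root of $Q_i$ using Lemma 5. Let $F$ consist of $a_1,\dots,a_k$, the used off-track vertex if there is one, and the internal vertices of earlier connections. Then $|F|\le4k-2$, and the degree required by Lemma 5 is at most $30k+6\le k^2+33k$. Adding the arcs $x_ia_i$ completes the linkage. ∎

## 4. Proof of Theorem 2

**Construction.** Arrange the following disjoint sets from left to right, and call their union the *core*:
$$U,\ F_1,M_1',M_1'',\ F_2,M_2',M_2'',\ \dots,\ F_{k-2},M_{k-2}',M_{k-2}'',\ F_{k-1},\ Z,\ R.$$
Each of $U$ and $R$ induces a $k^2$-connected tournament. Each $F_t$ has $k^2$ vertices, and
$$Z=\{z_0,\dots,z_k\},\qquad M_t'=\{m'_{t,i}:1\le i\le t-3\},\qquad M_t''=\{m''_{t,i}:1\le i\le t-3\}.$$
Order the vertices within each set arbitrarily. The union $M$ of all $M_t'$ and $M_t''$ has $(k-4)(k-5)$ vertices.

Define disjoint left-to-right paths $S_0,\dots,S_k$, called *rails*, each with one vertex in $U$ and one in $R$. The internal vertices of $S_0$ are all vertices of $F_1,\dots,F_{k-1}$, followed by $z_0$. For $i\ge1$, the internal vertices of $S_i$ are all $m'_{t,i}$ and $m''_{t,i}$, followed by $z_i$. Orient every other pair of core vertices from right to left, except pairs inside $U$ or inside $R$.

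Add terminals as follows, orienting each unlisted terminal–core pair in the opposite direction to the listed ones.

- The out-neighbourhood of $x_j$ in the core is $F_j$ for $j<k$, and is $M$ for $j=k$.
- The in-neighbourhood of $y_j$ in the core is $\{z_i:i\ge j-2\}$ for $j\ge3$, and is a set of $2k+1$ vertices of $R$ for $j=1,2$.
- We have $y_j\to x_j$, and $x_i\to y_j$ for $i\ne j$. For $i<j$, we have $y_i\to y_j$ and $x_j\to x_i$.

The vertex $x_k$ has out-degree $(k-4)(k-5)+2(k-1)=k^2-7k+18$, which exceeds $2k$ for $k\ge7$. Every other vertex has out-degree at least $k^2$.

**Connectivity.** Delete at most $2k$ vertices. The remainders of $U$ and $R$ are strongly connected, and there is an arc from the latter to the former. The $k+1$ rails and $k$ paths of the form $U\to x_i\to y_{i+1}\to R$, with indices modulo $k$, give $2k+1$ disjoint $U$–$R$ paths. One survives, so the remainder of $U\cup R$ lies in one strong component $\Gamma$.

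Every other core vertex has more than $2k$ in-neighbours in $R$ and more than $2k$ out-neighbours in $U$. So all surviving core vertices lie in $\Gamma$.

Each $x_j$ is dominated by $U$, and each $y_j$ dominates $U$. Each $x_j$ has more than $2k$ out-neighbours among the core, $Y$ and $x_1,\dots,x_{j-1}$. Each $y_j$ has more than $2k$ in-neighbours among the core, $X$ and $y_1,\dots,y_{j-1}$; for $j\ge3$ the number is $(k-j+3)+(k-1)+(j-1)=2k+1$. By induction on $j$, all surviving terminals lie in $\Gamma$.

**There is no linkage.** Suppose $P_1,\dots,P_k$ is a linkage. All its internal vertices lie in the core. For $t<k$, let $f_t\in F_t$ be the second vertex of $P_t$. For $i\in[k]$, let $h_{t,i}$ be the first vertex of $S_i$ to the right of $F_t$.

A path $P_j$ with $j\ne t$ that passes from the left of $F_t$ to its right must jump over $f_t$. It therefore uses the rail arc entering some $h_{t,i}$.

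Taking $t=k-1$ shows that each $P_j$ with $j\ne k-1$ contains one of $z_1,\dots,z_k$. So does $P_{k-1}$, as its penultimate vertex. Hence there is a permutation $\sigma$ of $[k]$ with $z_i\in P_{\sigma(i)}$. The in-neighbourhoods of the $y_j$ give $\sigma(i)\le i+2$.

We prove by downward induction on $t$ that $h_{t,i}\in P_{\sigma(i)}$ for all $i$. This holds for $t=k-1$. Assume it for $t+1$, and call $i\in[k]$ *low* if $i\le t-3$. If $i$ is not low, then $h_{t,i}=h_{t+1,i}$.

Let $i$ be low. Then $\sigma(i)<t$, so $P_{\sigma(i)}$ jumps over both $f_t$ and $f_{t+1}$. It contains no $h_{t+1,i'}$ with $i'\ne i$. So it jumps over $f_{t+1}$ along $S_i$, and contains $m''_{t,i}$. For the same reason it jumps over $f_t$ along a low rail, and so meets $M'_t$. By counting, each of these low paths contains exactly one vertex of $M_t'$.

The path $P_{\sigma(i)}$ also crosses the gap between $M'_t$ and $M''_t$ along a rail arc. This arc belongs to $S_i$ or $S_0$, because the heads of the other rail arcs across the gap lie on other paths. At most one path uses the arc of $S_0$. So $m'_{t,i}\in P_{\sigma(i)}$ for all low $i$ with at most one exception, and hence for all low $i$. This completes the induction.

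The induction also shows that every vertex of $M$ lies on some $P_j$ with $j<k$. But the second vertex of $P_k$ lies in $M$, a contradiction. ∎

## 5. Proof of Theorem 3

If $x_j$ enters a track directly, the earlier part of that track becomes spare. Similarly, leaving a track directly for $y_l$ makes the later part spare. We alternate these two operations so that each spare part is responsible for only a bounded number of tracks.

### 5.1 Tracks

Take $|U|=|U'|=9k$ and $T=U'$. Obtain $G$ from $D$ by deleting all arcs entering $X$ or leaving $Y$, and then adding all arcs from $Y$ to $X$.

To see that tracks exist, let $|S|\le k$. Suppose first that $G-S$ has no path from $U$ to $Y$. Then any $U$–$U'$ path in $D-S-X$ avoids $Y$ and lies in $G-S$. Otherwise $G-S$ has a path from $U$ to each vertex of $X\setminus S$. In that case, take a $U$–$U'$ path in $D-S-Y$ and follow it from its last vertex in $X$, or from its start if it avoids $X$. Either way $G-S$ has a $U$–$U'$ path, so Menger's theorem applies.

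By minimality, a track either avoids the terminals, in which case we call it *whole*, or has the form $Q_l\,y_l\,x_j\,P_j$, where $Q_l$ and $P_j$ are paths in $D'$. In the second case, *reserve* the last vertex $b_l$ of $Q_l$ and the first vertex $a_j$ of $P_j$.

Suppose both $x_i$ and $y_i$ lie on tracks. If $b_i\to a_i$, we could replace the tracks $Q_iy_ix_jP_j$ and $Q_ly_lx_iP_i$ by $Q_iP_i$ and $Q_ly_lx_jP_j$, or take a shortcut if they are the same track. This contradicts minimality. So $a_i\to b_i$, and we link this pair by $x_ia_ib_iy_i$.

Partition the remaining indices into $J_X$, $J_Y$ and $J_0$, according as only $x_i$, only $y_i$, or neither lies on a track. Then $|J_X|=|J_Y|=:e$, and there are $|J_0|+e+1$ whole tracks.

**Goal.** We will extend the reserved vertices to $2k$ distinct vertices $a_i\in N_D^+(x_i)$ and $b_i\in N_D^-(y_i)$ of $D'$. No $a_i$ will be among the first two vertices of a track, and no $b_i$ among the last two. We will also find disjoint paths $R_i$ in $D'$, for $i\in J_X\cup J_Y\cup J_0$, that use only track vertices and satisfy:

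- $R_i$ starts at $a_i$ or at a root, and ends at $b_i$ or at a tip;
- $R_i$ contains no reserved vertex, except possibly $a_i$ as its start and $b_i$ as its end.

This suffices. We then make the at most $2k$ missing connections one at a time, using Lemma 5 and its mirror image for $U'$. The set $F$ consists of the reserved vertices and the internal vertices of earlier connections, so $|F|\le8k-3$ and the hypotheses hold.

### 5.2 Demands

For each $x_i$ off the tracks, call $A_i=N_D^+(x_i)\cap V(D')$ a *left demand*. For each $y_i$ off the tracks, call $B_i=N_D^-(y_i)\cap V(D')$ a *right demand*. Each demand has at least $228k$ vertices, and we must reserve one vertex from each.

Delete from all demands the first five and last five vertices of every whole track, every $P_j$ and every $Q_l$.

Use the order of Lemma 6(b). We claim that $a^{--}<b^{+5}$ for all track vertices $a\in A_i$ and $b\in B_{i'}$. Otherwise $a^-\to b^{+4}$. In the predecessor map of the tracks, remove $b^+,b^{+2},b^{+3}$ from the domain, and set
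$$\pi(b^{+4})=a^-,\qquad\pi(a)=x_i,\qquad\pi(x_i)=y_{i'},\qquad\pi(y_{i'})=b.$$
Tracing back from the tips omits three old vertices and adds at most two new ones, contradicting minimality.

Let $t_0$ be the largest value of $a^{--}$ over track vertices $a$ in left demands. If there are none, let $t_0$ be the largest root. By the claim, after deleting at most seven further vertices per track from each demand, we have
$$a^{++}\le t_0\ \text{ in left demands},\qquad t_0<b^{--}\ \text{ in right demands},\tag{3}$$
for all track vertices $a,b$. Each demand has so far lost at most 27 vertices per track.

Give each demand vertex $v$ on a track the interval $I(v)=[v^{--},v^{++})$ of the order. Each point lies in at most four intervals from any one track. By Lemma 6(b),
$$v^{++}\le w^{--}\quad\Longrightarrow\quad w^-\to v^+\tag{4}$$
for demand vertices $v,w$.

We use two elementary facts about intervals.

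**(F1)** If no point lies in more than $m$ intervals of a family, then any $mn$ of them include $n$ pairwise disjoint ones. To see this, colour greedily with $m$ colours in order of left endpoints.

**(F2)** Given at most $n$ families, each of $n$ pairwise disjoint intervals, we can choose pairwise disjoint representatives. Indeed, an interval with the least right endpoint meets at most one member of each other family, so induction applies.

Finally, add *fictitious* arcs from each tip to every other vertex, and to each root from every other vertex. They are removed in §5.5.

### 5.3 Segments and holes

We build a family of disjoint *segments*. Each is designated *left* or *right*. A left segment is an initial part of a track, and a right segment is a final part. Some segments are *assigned* to an index, and that index is then called assigned. Some other segments are *holes*, the spare parts used for rerouting. A whole track is *open* until it is used for segments or set aside.

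A left hole with last vertex $h$ *covers* $v$ if $h\to v^+$. A right hole with first vertex $h$ *covers* $v$ if $v^-\to h$. Because of the fictitious arcs, a hole that is an entire track covers every demand vertex on the tracks.

Holes are grouped into left and right *teams* of at most two. The first hole of a team is its *guard*, and the second is its *helper*. The most recently formed team on each side is the *current* team. Each hole is *supervised* by its own team. Every other segment is supervised by the team on its side that is current when the segment is created.

A demand is *active* until it is either *settled*, by reserving one of its vertices, or treated as described below. We use the following operations.

**Splitting an open track.** Its vertices $\le t_0$ become a left segment, and the others become a right segment.

**Treating an active demand.** If some open track contains at least 33 of its vertices, split one such track. The demand is then *local* to that track and to the current helper on its side. (This helper exists by (P) below.) Otherwise the demand becomes *global*.

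**A left turn.** Start a new left team. Perform the following step twice, stopping early if it is impossible.

> Among the vertices on open tracks that lie in active left demands, choose $a$ with $a^{--}$ largest, say $a\in A_j$. Settle $A_j$ by reserving $a_j=a$. The part of the track before $a$ becomes a hole of the new team. The part from $a$ onwards becomes a right segment assigned to $j$.

Then treat every active demand that belongs to an assigned index.

**A right turn** is the mirror image. A step chooses $b\in B_l$ with $b^{++}$ smallest and reserves $b_l=b$. The part of the track up to $b$ is a left segment assigned to $l$, and the rest is a right hole.

The construction starts in one of two ways.

**Case 1: $e\ge3$.** Put $q=\lfloor(e+1)/4\rfloor$, so that $e\le6q$. Set aside $4q$ whole tracks. Divide each of $J_X$ and $J_Y$ into $q$ groups of size at most six. For $p=1,\dots,q$, do the following.

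1. Use four of the tracks set aside as holes, forming a new left team and a new right team.
2. For $l$ in the $p$-th group of $J_Y$, make $Q_l$ a left segment assigned to $l$. For $j$ in the $p$-th group of $J_X$, make $P_j$ a right segment assigned to $j$.
3. Treat the demands of these indices.

**Case 2: $e\le2$.** Make one whole track $H_0$ the guard of a right team with no helper. For $j\in J_X$, make $P_j$ a right segment assigned to $j$. The indices $l\in J_Y$ remain unassigned, and their vertices $b_l$ remain reserved. Then proceed as follows.

1. Make a left turn, but do not treat any demands. At most four active right demands now belong to assigned indices.

2. Call a vertex a *candidate* if it lies on an open track or in a segment supervised by the team of $H_0$. Consider the candidates $b$ in active right demands for which $I(b)$ lies to the right of all intervals already chosen in this step. Choose one with $b^{++}$ smallest, and reserve it to settle an active right demand containing it. Repeat until the right demands of two unassigned indices $g_1,g_2$ have been settled, or no choice is possible. At most six vertices are chosen, and we call them *early*.

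3. Let $s_1<\dots<s_r$ be the right endpoints of their intervals. If $r\ge1$, delete from each active right demand all candidates $b$ with $b^{--}<s_r$. By the greedy choice, such a $b$ satisfies $b^{--}<s_i\le b^{++}$ for the least $i$ with $b^{--}<s_i$. So each demand loses at most 24 vertices per track. Then split each open track that contains an early vertex.

4. Make a right turn with the following change. In its $i$-th step, choose $b$ as usual among all active right demands, but reserve nothing and settle no demand. Instead, assign the left segment ending at $b$ to $g_i$. Since $b_{g_i}^{++}\le s_r\le b^{--}$, Lemma 6(b) gives
$$b\to b_{g_i}.\tag{5}$$
If step 2 stopped for lack of a choice, then no active right demand meets an open track, and this turn has no steps. In either event, end the turn as usual by treating all active demands of assigned indices.

**Continuation in both cases.** Every active demand now belongs to an unassigned index. Alternate ordinary left and right turns, starting with a left turn, until two consecutive turns have no steps. No index is assigned twice. At the end no active demand meets an open track, and we declare all remaining active demands global.

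We record three properties of the construction.

**(P)** *Once a team is fully formed, each active demand on its side has at most four vertices on each open track that are not covered by all of the team's holes. If the team has fewer than two holes and is not the team of $H_0$, these demands miss the open tracks altogether.*

This is clear for teams made of entire tracks. Suppose a left step chooses $a$. Consider an active left demand and a track that is open just before the step. Every vertex $v$ of the demand on this track has $v^{--}\le a^{--}$. So all but the last four satisfy $v^{++}\le a^{--}$, and are covered by (4). If a step is impossible, there are no such vertices. Right steps are symmetric.

**(Q)** *Each team supervises at most 24 segments, and at most eight demands are local to each helper.*

In Case 1, an initial team supervises its two holes, at most six assigned segments, and at most twelve halves of split tracks. The following turn adds at most four segments. Its helper has at most $6+2$ local demands.

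A team formed in a turn ordinarily supervises two holes, at most two assigned segments, and at most four halves. Its helper ordinarily has at most two local demands. The start of Case 2 adds at most ten halves and four local demands. The team of $H_0$ supervises at most eleven segments.

**(R)** *The number of tracks that are open or split is at least the number of unassigned indices in $J_X\cup J_Y\cup J_0$.*

Before the first turn, these numbers are $|J_0|+e+1-4q$ and $|J_0|$ in Case 1, and both are $|J_0|+e$ in Case 2. Each step of a turn reduces both by one.

### 5.4 Reserving the remaining vertices

Call a demand vertex *free* if it lies in no segment and on no open track. Call it *guarded* if it is an internal vertex of a segment and is covered by the guard of the supervising team.

**Claim.** *On each track, a global demand has at most 32 vertices that are neither free nor guarded.*

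*Proof.* On a track that contains terminals or is itself a hole, every demand vertex is free or guarded, because the relevant guards are entire tracks. If a track was open when the demand became global, it contains at most 32 vertices of the demand.

Every other track was split, or used in a step, while the demand was active. Suppose the demand is a left demand; the other case is symmetric.

If the track was split or used in a right step, then by (3) the demand's vertices on it are internal to its left segment. By (P), all but four are guarded.

If the track was used in a left step choosing $a$, then all but four of the demand's vertices $v$ on it satisfy $v^{++}\le a^{--}\le\hat a^{--}$, where $\hat a$ is the first vertex chosen in that turn. These vertices are internal to the new hole, and the guard covers them by (4). ∎

For each hole $H$ we now define a set $Z_H$ of reserved vertices to be bypassed using $H$. In Case 2, begin by putting the early vertices into $Z_{H_0}$.

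**Local demands.** By (P), a local demand has at least 29 vertices on its track that are covered by its helper. Taking every fourth gives eight with disjoint intervals. By (Q) and (F2), for each helper $H$ we can reserve one such vertex for each of its local demands, with pairwise disjoint intervals. These vertices form $Z_H$. Different local demands use different tracks, and none of these tracks contains an early vertex.

**Global demands.** We handle the left demands first and then the right demands. Each time, exclude the vertices already reserved and their track neighbours, at most $6k$ vertices in all. Each global demand still has at least
$$228k-(27+24+32)(k+1)-6k\ \ge\ 96k$$
free or guarded vertices.

Place the intervals of guarded vertices on separate copies of the order, one for each guard, laid end to end. Give each free vertex a private interval disjoint from all others. By (Q), no point lies in more than $4\cdot24=96$ intervals. There are at most $k$ demands on each side, so (F1) and (F2) give representatives with disjoint intervals. Reserve them, and put each guarded representative into $Z_H$ for its guard $H$.

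By (3), intervals from left demands are disjoint from intervals from right demands. By (3) and step 3 of Case 2, the intervals added to $Z_{H_0}$ avoid those of the early vertices. All reserved vertices are therefore distinct, and the sets $Z_H$ have the following properties.

- The vertices of $Z_H$ are covered by $H$ and have pairwise disjoint intervals.
- They are internal vertices of segments on the same side as $H$.
- No two vertices of $\bigcup_HZ_H$ are consecutive on a track.

### 5.5 Rerouting

Take the predecessor map $\pi$ of all left segments. For each left hole $H$ with last vertex $h$ and $Z_H=\{v_1>\dots>v_r\}\ne\emptyset$, remove the $v_i$ from the domain and set
$$\pi(v_1^+)=h,\qquad\pi(v_{i+1}^+)=v_i^-\quad(1\le i<r).$$
The required arcs exist because $H$ covers $v_1$, and by (4). By the three properties above, the result is a predecessor map whose image avoids every $Z_H$. Its image also avoids the last vertex of each left segment that is not a hole. Tracing back from these last vertices gives disjoint paths that start at roots, lie within the left segments, and avoid every $Z_H$.

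Symmetrically, within the right segments we obtain disjoint paths to tips from the first vertices of all right segments that are not holes. These also avoid every $Z_H$.

Each index assigned a right segment now has a path from its $a_i$ to a tip. Each index assigned a left segment has a path from a root to its $b_i$; for the segments assigned in step 4 of Case 2, append the arc (5).

For each split track, the arc between its two halves joins a left path to a right path, giving a path from a root to a tip. Each open track is also such a path. By (R), every unassigned index can be given one of these. All the paths are disjoint, and they contain reserved vertices only as permitted in the Goal.

It remains to remove the fictitious arcs. End each path at the first tip it meets, if there is one. Then start it at the last root it meets, if there is one. The resulting paths $R_i$ have no arc leaving a tip or entering a root, so they lie in $D'$. They satisfy the Goal of §5.1, which proves Theorem 3. ∎
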